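# On minimal harmonic functions and ergodic flows on the parabolic Martin boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** In how many ways can a minimal harmonic function $h$ in a domain $D\subset\mathbb R^d$ fail to be minimal as a parabolic function? Translation in time permutes the minimal parabolic components of $h$. This defines an ergodic flow, which is trivial exactly when $h$ stays minimal. For $d\ge3$ we show that every ergodic nonsingular flow arises in this way, even if $h$ is required to be the only positive harmonic function vanishing on $\partial D$. For $d=2$ this is false: in every planar domain, all probability preserving factors of the flow have zero entropy. Every approximately transitive flow does occur in the plane. We also show that parabolic minimality can be destroyed by bi-Lipschitz maps with constants arbitrarily close to 1.

## 1. Introduction and main results

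A minimal harmonic function is also a solution of the heat equation, and as such it may split into smaller pieces. One point of the Martin boundary may therefore have many points of the parabolic Martin boundary lying over it. This paper is about the structure of that set of points. Two informal examples will show what is involved; the definitions come afterwards.

Brownian motion conditioned to run through a thin tube of width $b$ and length $L$ needs a time of order $Lb$, with variance of order $Lb^3$. So a long thin tube is an accurate clock. Burdzy and Salisbury (1999) studied semi-infinite tubes of bounded Lipschitz width $f$, with $\int^\infty f=\infty$, and the minimal harmonic function $h$ with pole at infinity. They proved that $h$ is minimal as a parabolic function if and only if $\int^\infty f^3=\infty$. When this integral converges, the conditioned path keeps to a fixed timetable up to a random lag, and $h$ has one minimal parabolic component for each value of the lag. The components form a line, on which a shift of time acts by translation.

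Now join a sequence of chambers by pairs of parallel tubes, one taking time 1 and the other time 2. Make the two choices equally likely, and let the accuracy of the tubes improve rapidly. The path no longer keeps to any timetable, but its lag still makes sense modulo 1. This time the components of $h$ should form a circle, which a shift of time rotates. The examples suggest the following question.

**(1.1) Problem.** *Which flows can time translation induce on the minimal parabolic components of a minimal harmonic function?*

Problem (1.2) of Burdzy and Salisbury (1999), restated for general elliptic operators by Pinchover (2005), asks when this flow is trivial. We solve Problem 1.1 for $d\ge3$, and show that the answer is different for $d=2$.

Here are the definitions. Let $D\subset\mathbb R^d$, $d\ge2$, be a Greenian domain. Let $p_t=p^D_t$ be the transition density of Brownian motion $X$ killed on leaving $D$, and let $G=G_D=\int_0^\infty p_t\,dt$. A function is *parabolic* if it solves $\partial_tu=\frac12\Delta u$. Fix $x_0\in D$ and a minimal positive harmonic function $h$ with $h(x_0)=1$. We write $P^x$ for the law of killed Brownian motion, $P^x_h$ for its $h$-transform, and $\zeta$ for the lifetime. Shift-invariant events are trivial under $P^x_h$. If $\zeta<\infty$, then $h$ simply splits according to the time of death, so we consider only the case $\zeta=\infty$ a.s.

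Let $\mathcal B(D,h)$ be the space of bounded functions $F$ on $D\times\mathbb R$ such that $hF$ is parabolic. They satisfy $F(x,t)=E^x_hF(X_s,t-s)$, and this formula also extends uniquely any such function given only for $t<0$. Let $\dot K$ be the parabolic Martin kernel of $D\times(-\infty,0)$, that is, the extension to the boundary of
$$\dot K((x,t),(y,s))=p_{t-s}(x,y)/p_{-s}(x_0,y).$$
Let $\mu$ be the probability measure on the minimal parabolic boundary which represents $h$. By uniqueness of the Martin representation (Doob (1984) 1.XIX.7), the formula
$$h(x)F(x,t)=\int\phi(z)\,\dot K((x,t),z)\,\mu(dz),\qquad t<0,\tag{1.2}$$
identifies $L^\infty(\mu)$ with $\mathcal B(D,h)$ as an ordered space. Under $P^{x_0}_h$, the path $(X_s,-s)$ converges to a boundary point $Z$ with law $\mu$, and
$$\lim_{s\to\infty}F(X_s,-s)=\phi(Z)\quad\text{a.s.}\tag{1.3}$$

A *flow* $(Y,\nu,\Phi_t)$ is a jointly measurable action of $\mathbb R$ on a standard probability space, by maps which preserve null sets. It need not have an invariant measure. By Mackey (1962), a flow is the same thing, up to isomorphism, as a weak\* continuous one-parameter group of automorphisms of $L^\infty(\nu)$. The translations $F\mapsto F(\cdot,\cdot+t)$ form such a group on $L^\infty(\mu)$. Indeed, $F$ is continuous and the functions $\dot K((x,t),\cdot)$ span a dense subspace of $L^1(\mu)$.

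We call the resulting flow the *parabolic flow* of $h$. It is ergodic because $h$ is minimal harmonic. It reduces to a point if and only if $h$ is minimal parabolic.

Call $D$ *tube-like* if it has the following properties: $D\subset(0,1)^{d-1}\times(0,\infty)$; up to a constant factor, exactly one positive harmonic function $h$ vanishes continuously on $\partial D$; and $h$-paths have infinite lifetime. This $h$ is necessarily minimal, and we refer to its parabolic flow as that of $D$.

**(1.4) Theorem.** *Let $d\ge3$ and let $(Y,\nu,\Phi_t)$ be any ergodic flow.*

*(i) It is isomorphic to the parabolic flow of a tube-like domain in $\mathbb R^d$.*

*(ii) It is also isomorphic to the parabolic flow of a minimal harmonic function, with infinite lifetime, in a domain of $\mathbb R^d$ homeomorphic to a ball.*

A probability preserving flow on $(Y,m)$ is a *factor* of a given flow if some equivariant measurable map to $Y$ carries the given measure to one equivalent to $m$.

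For probability measures $\lambda_n$ on $\mathbb R$, the bounded sequences $f_n\in L^\infty(\mathbb R)$ with $f_n=\lambda_n*f_{n+1}$ form the $L^\infty$ space of an ergodic flow. We call it a *random walk flow*. By Connes and Woods (1985, 1989), these are exactly the approximately transitive flows.

**(1.5) Theorem.** *Let $d=2$.*

*(i) Let $D$ be any Greenian domain and $h$ any minimal harmonic function in $D$ with infinite lifetime. Every probability preserving factor of the parabolic flow of $h$ has zero entropy.*

*(ii) Every random walk flow is isomorphic to the parabolic flow of a tube-like planar domain.*

**(1.6) Theorem.** *For every $d\ge2$ and $\varepsilon>0$ there are tube-like domains $D,D'\subset\mathbb R^d$ and a homeomorphism $\Psi$ of $\mathbb R^d$ with the following properties. Both $\Psi$ and $\Psi^{-1}$ are $(1+\varepsilon)$-Lipschitz, and $\Psi(D)=D'$. The parabolic flow of $D$ is the rotation of $\mathbb R/\mathbb Z$, while that of $D'$ is trivial.*

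**(1.7) Remarks.**

(i) In particular, Bernoulli flows occur in $\mathbb R^3$ but not in $\mathbb R^2$.

(ii) For real $\lambda$, solutions of $\frac12\Delta v=i\lambda v$ with $v/h$ bounded correspond to bounded eigenfunctions of the parabolic flow. By Theorem 1.4, the set of $\lambda$ admitting a nonzero solution can be any countable subgroup of $\mathbb R$. Taking a weakly mixing flow, we see that this set can be $\{0\}$ although $h$ is not parabolically minimal.

(iii) By Theorem 1.6, no criterion invariant under bi-Lipschitz maps can decide parabolic minimality in general domains. Thus the test $\int^\infty f^3=\infty$ has no extension of that kind.

(iv) We do not determine the exact class of flows which occur in the plane.

In the published examples known to us, the flow is trivial or is the translation of $\mathbb R$. Under a uniform parabolic Harnack inequality, minimal parabolic functions have the form $e^{\lambda t}v(x)$ and the flow is trivial; see Korányi and Taylor (1985) and Lin and Zhang (2019). For one-dimensional diffusions the alternative is the same as for tubes; see Rogers (1988) and the references there.

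The proof of Theorem 1.4 first represents the flow by a Markov chain with delays, and then builds that chain out of tubes. The first step is a version of the realization of amenable actions by matrix-valued random walks, due to Connes and Woods (1989), Elliott and Giordano (1993), and Adams, Elliott and Giordano (1994). We need a special form of it and prove that directly. The use of a thin tube as a clock comes from Burdzy and Salisbury (1999). Theorem 1.6 may be compared with the instability of the Liouville property found by Lyons (1987).

Theorem 1.5 (i) starts from the fact that independent $h$-paths in the plane keep intersecting. The graph version of this, and the idea of using three paths to prove it, are due to Benjamini, Curien and Georgakopoulos (2012). Zero entropy for approximately transitive systems goes back to Connes and Woods (1985). Moment estimates were used to rule out approximate transitivity by Dooley and Quas (2005) and El Abdalaoui and Lemańczyk (2009). Here the place of intersection depends on both paths, so we need an estimate which holds simultaneously along a whole path. This is Lemma 4.8. Section 4 can be read independently of Sections 2 and 3.

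## 2. Networks with delays

This section reduces an arbitrary ergodic flow to a discrete model. We begin with two lemmas which let us tolerate small errors in time.

An *isomorphism* between ordered vector spaces, each with a unit and an action of $\mathbb R$, will mean a linear bijection which preserves the unit, the action, and the order in both directions. For a flow on $Y$, let $\operatorname{Lip}(Y)$ consist of those $\phi\in L^\infty(\nu)$ with $\|\phi\circ\Phi_t-\phi\|_\infty\le C|t|$ for some $C$.

**(2.1) Lemma.** *If $\operatorname{Lip}(Y)$ and $\operatorname{Lip}(Y')$ are isomorphic, then so are the two flows.*

*Proof.* An isomorphism $J$ is an isometry, since it preserves the order and the unit. For $\rho\in C_c^\infty(\mathbb R)$ and $\phi\in L^\infty$, put $\rho*\phi=\int\rho(s)\,\phi\circ\Phi_s\,ds\in\operatorname{Lip}(Y)$. If $\phi\in\operatorname{Lip}(Y)$, the integral converges in norm, so $J(\rho*\phi)=\rho*J\phi$.

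Given $\phi\in L^\infty$, take an approximate identity $\rho_k$ and a weak\* limit point $\psi$ of $J(\rho_k*\phi)$. Since $\rho*\rho_k*\phi\to\rho*\phi$ in norm, we have $\rho*\psi=J(\rho*\phi)$ for every $\rho$. These identities determine $\psi$. Hence $\phi\mapsto\psi$ is a positive linear equivariant extension of $J$. The same construction for $J^{-1}$ gives its inverse. A unital order isomorphism of $L^\infty$ spaces is induced by an isomorphism of measure algebras, and the lemma follows. ∎

Let $W_n$, $n\ge0$, be measurable spaces. For a function $f$ on $W_n\times\mathbb R$, let $\|f\|$ be its supremum norm. Let $\|f\|_*$ be the larger of $\|f\|$ and the Lipschitz constant of $f$ in the real variable. The dual norm $\|\cdot\|^*$ metrizes weak convergence of finite positive measures on $\mathbb R$.

Consider positive kernels $Q_n$, acting by
$$Q_nf(x,t)=\int_{W_{n+1}\times\mathbb R}f(y,t-s)\,Q_n(x;dy,ds),\qquad x\in W_n,$$
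such that $\sum_n\|Q_n1-1\|<\infty$. Let $\mathcal L(Q)$ be the space of sequences $f=(f_n)$ with $\sup_n\|f_n\|_*<\infty$ and $f_n=Q_nf_{n+1}$. It is ordered pointwise, and $\mathbb R$ acts on it by translation.

**(2.2) Lemma.** *(a) Suppose that $\sup\|g_n\|_*<\infty$ and $\sum\|Q_ng_{n+1}-g_n\|<\infty$. There is a unique $f\in\mathcal L(Q)$ with $\|f_n-g_n\|\to0$, namely*
$$f_n=\lim_{N\to\infty}Q_n\cdots Q_{N-1}g_N.$$
*We take the element obtained from $g_n\equiv1$ as the unit of $\mathcal L(Q)$.*

*(b) Let $Q'_n$ be other such kernels on the same spaces. If $\|Q_nf-Q_n'f\|\le\varepsilon_n\|f\|_*$ for all $f$, and $\sum\varepsilon_n<\infty$, then $\mathcal L(Q)$ and $\mathcal L(Q')$ are isomorphic.*

*Proof.* The products $Q_n\cdots Q_{N-1}$ are uniformly bounded for both $\|\cdot\|$ and $\|\cdot\|_*$. So (a) follows by telescoping. For (b), use (a) in both directions to pair $f\in\mathcal L(Q)$ with the $f'\in\mathcal L(Q')$ such that $\|f_n-f'_n\|\to0$. The formula in (a) shows that the pairing is positive in both directions. ∎

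A *network* $\mathcal N$ consists of finite nonempty sets $V_n$, $n\ge0$, and finite sets $E_n$ of edges. An edge $e\in E_n$ leads from $e^-\in V_n$ to $e^+\in V_{n+1}$. It has a weight $w(e)>0$ and a delay $\ell(e)\ge1$. The weights of the edges leaving each vertex add up to 1. We write $\mathcal L(\mathcal N)$ for the space defined by the kernels
$$Q_nf(v,t)=\sum_{e^-=v}w(e)f(e^+,t-\ell(e)).$$

Two kinds of network will be used. In a *chain*, each $V_n$ is a single point. In a *crossbar*, $E_n=V_n\times V_{n+1}$ and $w(e)$ depends only on $e^+$. In both cases, the total weight of the edges from $u\in V_n$ to $v\in V_{n+1}$ is a positive number $w(v)$ which does not depend on $u$.

**(2.3) Lemma.** *For every random walk flow on $Y$, there is a chain $\mathcal N$ with $\mathcal L(\mathcal N)$ isomorphic to $\operatorname{Lip}(Y)$.*

*Proof.* By definition, $\operatorname{Lip}(Y)=\mathcal L(Q)$, where $Q_n$ is convolution with $\lambda_n$. By Lemma 2.2 (b) we may replace $\lambda_n$ by a finitely supported probability measure within $\|\cdot\|^*$-distance $2^{-n}$. Translating each $\lambda_n$ only translates each $f_n$ by a fixed amount. So we may also arrange that all atoms lie in $[1,\infty)$. Use one edge for each atom. ∎

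**(2.4) Lemma.** *For every ergodic flow on $Y$, there is a crossbar $\mathcal N$ with $\mathcal L(\mathcal N)$ isomorphic to $\operatorname{Lip}(Y)$.*

*Proof.* (i) Define $U_s$ on $L^1(\nu)$ by $\int\phi\,U_sg\,d\nu=\int(\phi\circ\Phi_s)\,g\,d\nu$. This is a strongly continuous group of positive isometries. By ergodicity and the Hahn–Banach theorem, the functions $U_sg-g$ span a dense subspace of the functions with integral zero. Hence
$$H^{-1}\int_1^{1+H}U_sg\,ds\to0\quad\text{in }L^1\text{ as }H\to\infty,\qquad\text{if }\int g\,d\nu=0.$$

We choose numbers $H_n$ and increasing finite partitions $\mathcal P_n$ of $Y$ into sets of positive measure, which together generate the measure algebra. Write $g_B=\mathbf 1_B/\nu(B)$ and $I_n=[1,1+H_n]$, and let $\mathbb E_n$ be conditional expectation given $\mathcal P_n$. Having chosen $\mathcal P_n$, take $H_n\ge2^n\big(1+\sum_{k<n}(1+H_k)\big)$ so large that
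$$\Big\|H_n^{-1}\int_{I_n}U_s(g_B-1)\,ds\Big\|_1\le2^{-n},\qquad B\in\mathcal P_n.\tag{2.5}$$
The functions $U_sg_B$, $s\in I_n$, form a compact subset of $L^1$. So we can take $\mathcal P_{n+1}$ so fine that
$$\|\mathbb E_{n+1}U_sg_B-U_sg_B\|_1\le2^{-n},\qquad B\in\mathcal P_n,\ s\in I_n.\tag{2.6}$$
Define Markov kernels on the spaces $W_n=\mathcal P_n$ by
$$Q_n(B;C,ds)=H_n^{-1}\mathbf 1_{I_n}(s)\Big(\int_CU_sg_B\,d\nu\Big)ds.$$

(ii) We embed $\operatorname{Lip}(Y)$ in $\mathcal L(Q)$. For $\phi\in L^\infty$, put $A_n\phi(B,t)=\int(\phi\circ\Phi_t)\,g_B\,d\nu$, $B\in\mathcal P_n$. Then
$$Q_nA_{n+1}\phi(B,t)=H_n^{-1}\int_{I_n}\int(\phi\circ\Phi_{t-s})\,\mathbb E_{n+1}U_sg_B\,d\nu\,ds.$$
By (2.6), this differs from $A_n\phi(B,t)$ by at most $2^{-n}\|\phi\|_\infty$. Therefore $(J\phi)_n=\lim_NQ_n\cdots Q_{N-1}A_N\phi$ exists, and
$$\|(J\phi)_n-A_n\phi\|\le2^{1-n}\|\phi\|_\infty.\tag{2.7}$$
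The map $J$ is positive, unital and equivariant. Also $A_n\phi(\cdot,0)=\mathbb E_n\phi\to\phi$ a.e. So (2.7) shows that $J$ is an isometry and that $J\phi\ge0$ implies $\phi\ge0$. In particular, $J\phi\in\mathcal L(Q)$ if and only if $\phi\in\operatorname{Lip}(Y)$.

(iii) We show that every $f\in\mathcal L(Q)$ is in the range of $J$. Assume $|f_n|\le1$. Let $C_{n+1}(y)$ be the cell of $\mathcal P_{n+1}$ containing $y$, and put
$$\phi_n(y)=H_n^{-1}\int_{I_n}f_{n+1}(C_{n+1}(\Phi_sy),-s)\,ds.$$
Then
$$A_n\phi_n(B,t)=H_n^{-1}\int_{t+I_n}\int f_{n+1}(C_{n+1}(\Phi_sy),t-s)\,g_B(y)\,\nu(dy)\,ds.$$
With $I_n$ in place of $t+I_n$, the right side would be $Q_nf_{n+1}(B,t)=f_n(B,t)$. By (2.7),
$$|(J\phi_n)_n(B,t)-f_n(B,t)|\le2^{1-n}+2|t|/H_n.$$
Fix $k$ and apply $Q_k\cdots Q_{n-1}$. This moves $t$ by at most $2^{-n}H_n$, so $(J\phi_n)_k\to f_k$ pointwise as $n\to\infty$. Each functional $\phi\mapsto(J\phi)_k(B,t)$ is weak\* continuous, being a norm limit of such functionals. Hence $J\phi=f$ for any weak\* limit point $\phi$ of the $\phi_n$. Thus $\mathcal L(Q)$ is isomorphic to $\operatorname{Lip}(Y)$.

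(iv) It remains to turn $Q$ into a crossbar. Write $Q_n(B;C,ds)=m_{BC}\lambda_{BC}(ds)$, where $\lambda_{BC}$ is a probability measure on $I_n$. Put
$$w(C)=H_n^{-1}\int_{I_n}\int_CU_s1\,d\nu\,ds>0.$$
By (2.5), $\sum_C|m_{BC}-w(C)|\le2^{-n}$. For a sufficiently large $N=N_{n+1}$, each $\lambda_{BC}$ is within $\|\cdot\|^*$-distance $2^{-n}$ of a measure $N^{-1}\sum_{k\le N}\delta_{\ell(B,C,k)}$ on $I_n$. By Lemma 2.2 (b), we may replace $Q_n$ by
$$Q'_n(B;C,\cdot)=w(C)N^{-1}\sum_{k\le N}\delta_{\ell(B,C,k)}.$$
Let $V_n=\mathcal P_n\times\{1,\dots,N_n\}$, with $N_0=1$. Give the edge from $(B,j)$ to $(C,k)$ the weight $w(C)/N_{n+1}$ and the delay $\ell(B,C,k)$. Neither depends on $j$. So the elements of $\mathcal L(\mathcal N)$ do not depend on the second coordinate of the vertex, and $\mathcal L(\mathcal N)=\mathcal L(Q')$. ∎

## 3. $h$-transforms in networks of tubes

Here we prove Theorems 1.4, 1.5 (ii) and 1.6. They rest on the following construction.

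**(3.1) Proposition.** *Suppose that $\mathcal N$ is a chain and $d\ge2$, or that $\mathcal N$ is a crossbar and $d\ge3$. There is a tube-like domain $D\subset\mathbb R^d$ such that $\{F\in\mathcal B(D,h):\|F\|_*<\infty\}$ is isomorphic to $\mathcal L(\mathcal N)$.*

The domain consists of layers of boxes, separated by walls with small holes. Write $x=(\tilde x,x^d)$. The walls are at heights $1=a_0<a_1<\cdots$, and $L_m=a_{m+1}-a_m$. Layer $m$ is $\Omega_m\times(a_m,a_{m+1})$, where $\Omega_m\subset(0,1)^{d-1}$ is a finite union of open boxes with disjoint closures. Stage $n$ of the network uses three layers:

- $\Omega_{3n}$ has one box $A_v$ for each $v\in V_n$;
- $\Omega_{3n+1}$ has one small cube, with center $c_e$ and side $b_e$, for each $e\in E_n$;
- $\Omega_{3n+2}$ has one box $A'_v$ for each $v\in V_{n+1}$.

We need points $c_v\in A_v\cap A'_v$ (only $c_v\in A_v$ if $v\in V_0$), and distinct points $c_e\in A_{e^-}\cap A'_{e^+}$, $e\in E_n$. For a chain, let $A_v=A'_v=(0,1)^{d-1}$. For a crossbar, choose intervals $J_v\subset(0,1)$, $v\in V_n$, with disjoint closures, and let
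$$A_v=J_v\times(0,1)^{d-2},\qquad A'_v=(0,1)\times J_v\times(0,1)^{d-3}.$$
Every $A_u$ then meets every $A'_v$. This is the only place where the construction uses $d\ge3$.

The holes in wall $m$ are indexed by a set $\mathcal I_m$. Here $\mathcal I_{3n}=V_n$, while $\mathcal I_{3n+1}$ and $\mathcal I_{3n+2}$ are two copies of $E_n$. For $i\in\mathcal I_m$, the hole is
$$\Lambda^i=\{x:|\tilde x-c_i|<r_i,\ x^d=a_m\},$$
and $\Lambda_m$ is the union of these holes. Put
$$D=(0,1)^d\cup\bigcup_{m\ge0}\Big(\Lambda_m\cup\big(\Omega_m\times(a_m,a_{m+1})\big)\Big),\qquad D_m=D\cap\{x^d<a_m\}.$$
Every point of $\partial D$ is the vertex of a truncated $(d-1)$-dimensional cone in $D^c$, and so is regular. Let $T_m$ be the hitting time of $\Lambda_m$.

For $i\in\mathcal I_m$ and $j\in\mathcal I_{m+1}$, write $i\to j$ if $c_i$ and $c_j$ lie in the same box of $\Omega_m$. The possible cases are $e^-\to e$, $e\to e$ and $e\to e^+$. In these cases let $(w_{ij},\ell_{ij})$ be $(w(e),0)$, $(1,\ell(e))$ and $(1,0)$, respectively. For all other pairs let $w_{ij}=\ell_{ij}=0$.

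We still have to choose $L_m$, $b_e$ and $r_i$. Let $\beta_L$ be the positive function on $(0,\infty)$ with
$$\int_0^\infty e^{-\lambda t}\beta_L(t)\,dt=\frac{\sqrt{2\lambda}}{\sinh(L\sqrt{2\lambda})}.\tag{3.2}$$
It is the derivative at $s=0$ of the density of the time at which linear Brownian motion, started from $s$, exits $(0,L)$ through $L$. We have $\beta_L(t)=L^{-3}\beta_1(t/L^2)$. Moreover, $\beta_1(t)\sim\pi^2e^{-\pi^2t/2}$ as $t\to\infty$, and $\beta_1$ vanishes to infinite order at 0. Put
$$k_m(z,y,t)=p_t^{\Omega_m}(z,y)\,\beta_{L_m}(t),\qquad N_{ij}=\int_0^\infty k_m(c_i,c_j,t)\,dt.$$
The map $(z,y)\mapsto k_m(z,y,\cdot)\in L^1$ is bounded and continuous, by dominated convergence. Also $N_{ij}>0$ if and only if $i\to j$.

Let $\gamma_1^2<\gamma_2^2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ in $(0,1)^{d-1}$. We take $b_e=\gamma_1\ell(e)/L_{3n+1}$ for $e\in E_n$.

**(3.3) Lemma.** *Let $L_{3n}\to0$, $L_{3n+1}\to\infty$ and $L_{3n+2}\to0$. For each pair $i\to j$ in these layers, the measure $N_{ij}^{-1}k_m(c_i,c_j,t)\,dt$ converges weakly to $\delta_{\ell_{ij}}$.*

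*Proof.* Write $L=L_m$. In the first and third layers, $\Omega_m$ is fixed. Given $\varepsilon>0$, the function $p_t^{\Omega_m}(c_i,c_j)$ is bounded above on $[\varepsilon,\infty)$ and bounded away from 0 on $[\varepsilon/3,\varepsilon/2]$. On both sets, $\beta_L(t)$ is comparable to $L^{-3}e^{-\pi^2t/(2L^2)}$. So the mass of the first set is negligible compared with that of the second.

In the middle layer, write $b=b_e$. Let $\varphi_k$ be the value of the $k$-th normalized eigenfunction of the unit cube at its center. These numbers are bounded and $\varphi_1\ne0$. By (3.2), the Laplace transform of $k_m(c_e,c_e,\cdot)$ at $\lambda\ge0$ is
$$b^{1-d}\sum_k\varphi_k^2\,\frac{s_k}{\sinh(Ls_k)},\qquad s_k=(2\lambda+\gamma_k^2/b^2)^{1/2}.$$
Since $b\to0$ and $L/b\to\infty$, the sum is asymptotic to its first term. Furthermore,
$$Ls_1=\gamma_1L/b+\lambda Lb/\gamma_1+O(Lb^3)=\gamma_1L/b+\lambda\ell(e)+o(1).$$
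So the normalized Laplace transform tends to $e^{-\lambda\ell(e)}$. ∎

Next we fix the boxes and shrink the holes. For $x\in\Lambda_m$ and $y\in\Lambda_{m+1}$, write
$$R_m(x,y,t)\,dy\,dt=P^x\big(X(T_{m+1})\in dy,\ T_{m+1}\in dt\big).$$
For $i\in\mathcal I_m$, let $S_i=\{x^d\ne a_m\}\cup\Lambda^i$. This is the whole space, divided by a wall with one hole. Put
$$\theta(x)=\tfrac12\int_{\Lambda^i}G_{S_i}(x,z)\,dz,\qquad x\in\Lambda^i.$$
The integral is the expected local time of $X^d$ at $a_m$ before $X$ leaves $S_i$. This expectation is bounded in the starting point, also for $d=2$, because with each unit of local time the path has a fixed positive chance of hitting the wall. By scaling, it is at most $Cr_i$, and $\int_{\Lambda^i}\theta=\kappa r_i^d$ for a constant $\kappa=\kappa(d)>0$.

**(3.4) Lemma.** *Let $i\in\mathcal I_m$ and $j\in\mathcal I_{m+1}$. As the radii of the holes in walls $m$ and $m+1$ tend to 0,*
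$$\big\|\theta(x)^{-1}R_m(x,y,t)\,dt-k_m(c_i,c_j,t)\,dt\big\|^*\to0.$$
*The convergence is uniform in $x\in\Lambda^i$, in $y\in\Lambda^j$, and in the radii of all other holes.*

*Proof.* (i) Put $U=D_{m+1}$. Decomposing the path at its last visit to $\Lambda_m$ before $T_{m+1}$ gives the following version of the density:
$$R_m(x,y,t)=\frac12\int_{\Lambda_m}\int_0^tp^U_s(x,z)\,k_m(\tilde z,\tilde y,t-s)\,ds\,dz.\tag{3.5}$$
To verify this, take $\lambda>0$ and $\chi\in C_c(\Lambda_{m+1})$. Let $u$ solve $\frac12\Delta u=\lambda u$ in $U$, with boundary values $\chi$ on $\Lambda_{m+1}$ and 0 elsewhere. Let $g$ solve the same problem in layer $m$ alone, and extend $g$ by 0 to $U$. Then $u-g$ vanishes on $\partial U$, and $(\lambda-\frac12\Delta)(u-g)$ is the measure $\frac12\partial_dg(z)\,dz$ on $\Lambda_m$, with the derivative taken from above. So $u-g$ is the $\lambda$-potential of that measure in $U$. By independence of the coordinates in layer $m$,
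$$\partial_dg(z)=\iint e^{-\lambda t}k_m(\tilde z,\tilde y,t)\chi(y)\,dy\,dt.$$
Since $g=0$ on $\Lambda_m$, this proves the Laplace transform of (3.5).

(ii) Let $X$ now be unkilled Brownian motion, and let $l_t$ be the local time of $X^d$ at $a_m$. Then $p^U_s(x,z)\,ds\,dz$ is the expected local time spent in $ds\,dz$ before leaving $U$. Let $\omega$ be the supremum, over all starting points, of the expected total local time before leaving $U$, or before leaving $S_i$. Then $\omega\to0$. For $S_i$ this was noted above. For $U$ it holds because $G_U$ is at most the Green function of $(0,1)^{d-1}\times\mathbb R$, which is uniformly integrable on the wall.

Fix $\rho>0$ so small that, for all small radii and $x\in\Lambda^i$, we have $B(x,\rho)\cap U=B(x,\rho)\cap S_i$. Let $\sigma$ be the exit time from this set, and put $e(x)=E^xl_\sigma$. Tanaka's formula gives $e(x)=E^x|X^d_\sigma-a_m|$. Therefore
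$$E^x\sigma=E^x(X^d_\sigma-a_m)^2\le\rho\,e(x),\qquad P^x(|X_\sigma-x|=\rho)\le\frac{d\,E^x\sigma}{\rho^2}\le\frac{d\,e(x)}\rho.$$
The local time accumulated after $\sigma$, in either $U$ or $S_i$, thus has mean at most $\omega d\,e(x)/\rho$. In particular, $2\theta(x)=(1+o(1))e(x)$. By the Markov property,
$$E^x\int_0^\sigma s\,dl_s=E^x\int_0^\sigma(l_\sigma-l_s)\,ds\le\omega\rho\,e(x).$$

It follows that $(2\theta(x))^{-1}p^U_s(x,z)\,ds\,dz$ is a sum of two measures. One has mass $o(1)$. The other has mass $1+o(1)$, is carried by $\{z\in\Lambda^i\}$, and has first moment $o(1)$ in $s$. All estimates are uniform in $x$. Now use (3.5) and the continuity of $k_m$. ∎

*Proof of Proposition 3.1.* (i) We first fix tolerances $0<\eta_m\le2^{-m-1}/|\mathcal I_{m+1}|$. The product of the three matrices $(w_{ij})$ of stage $n$ has $(u,v)$ entry $w(v)$. We take the $\eta_m$ so small that this entry stays between $w(v)/2$ and $2w(v)$ when the $w_{ij}$ in layer $m$ are replaced by non-negative numbers within $\eta_m$ of them. Choose the boxes, with $L_{3n+1}\ge1$, so that the $\|\cdot\|^*$-errors in Lemma 3.3 are less than $\eta_m/2$.

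In each layer, the graph of the relation $i\to j$ is a disjoint union of stars. So there are positive numbers $\alpha_i$, $i\in\mathcal I_m$, and $\alpha'_j$, $j\in\mathcal I_{m+1}$, with $N_{ij}=\alpha_iw_{ij}\alpha'_j$. Put $\alpha'_i=1$ on $\mathcal I_0$. Define the radii by
$$\kappa r_i^d\alpha_i\alpha'_i=\varepsilon_m,\qquad i\in\mathcal I_m,\tag{3.6}$$
where the $\varepsilon_m>0$ will be small. Let $\psi=\alpha_i\theta$ on $\Lambda^i$, and let $\omega_i$ be the probability measure on $\Lambda^i$ with density proportional to $\theta$. Define kernels on the spaces $W_m=\Lambda_m$ by
$$Q_m(x;dy,dt)=\frac{\psi(y)R_m(x,y,t)}{\varepsilon_{m+1}\psi(x)}\,dy\,dt.$$
For $x\in\Lambda^i$ and $y\in\Lambda^j$, (3.6) shows that this equals $\omega_j(dy)\lambda_{xy}(dt)$, where
$$\lambda_{xy}(dt)=\frac{R_m(x,y,t)\,dt}{\theta(x)\alpha_i\alpha'_j}.$$
Choose each $\varepsilon_m$ small enough for Lemma 3.4 to apply in both layers adjacent to wall $m$. We can then ensure that
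$$\|\lambda_{xy}-w_{ij}\delta_{\ell_{ij}}\|^*\le\eta_m.\tag{3.7}$$

Compare $Q_m$ with $Q'_m(x;dy,dt)=\sum_jw_{ij}\,\omega_j(dy)\,\delta_{\ell_{ij}}(dt)$, $x\in\Lambda^i$. The elements of $\mathcal L(Q')$ are constant in $x$ on each hole, and restricting them to the walls $3n$ identifies $\mathcal L(Q')$ with $\mathcal L(\mathcal N)$. By (3.7) and Lemma 2.2 (b), $\mathcal L(Q)$ is isomorphic to $\mathcal L(\mathcal N)$.

(ii) We now pass from $\mathcal L(Q)$ to parabolic functions. Given $f\in\mathcal L(Q)$, put $u=\psi f_m/(\varepsilon_0\cdots\varepsilon_m)$ on $\Lambda_m\times\mathbb R$. The relation $f_{m-1}=Q_{m-1}f_m$ says exactly that
$$u(x,t)=E^x\big[u(X(T_m),t-T_m);\ T_m<\zeta\big]\tag{3.8}$$
for $x\in\Lambda_{m-1}$. By the strong Markov property, the formulas (3.8) for $x\in D_m$ are consistent. They extend $u$ to a parabolic function on $D\times\mathbb R$.

Since $|Q_m1-1|\le2^{-m-1}$, the unit $(h_m)$ of $\mathcal L(Q)$ lies between two positive constants. It does not depend on $t$, so it gives a positive harmonic function $h$. By (3.8) and regularity, $h$ vanishes continuously on $\partial D$. Also by (3.8), $h$-paths hit every $\Lambda_m$ above their starting point. Under $P^x_h$, $x\in\Lambda_m$, the law of $(X(T_{m+1}),T_{m+1})$ is
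$$Q_m(x;dy,dt)\,h_{m+1}(y)/h_m(x).$$
If $m=3n+1$, then (3.7) and $\ell(e)\ge1$ give $P^x_h(T_{m+1}<1/2)\le C2^{-m}$. By the Borel–Cantelli lemma, $\zeta=\infty$ a.s.

For general $f$, the function $F=u/h$ satisfies $F(x,t)=E^x_hF(X(T_m),t-T_m)$ in $D_m$, and equals $f_m/h_m$ on $\Lambda_m$. Hence $F\in\mathcal B(D,h)$ and $\|F\|_*<\infty$. Conversely, if $F\in\mathcal B(D,h)$ and $\|F\|_*<\infty$, optional stopping shows that the functions $f_m=h_mF$ form an element of $\mathcal L(Q)$. This is the required isomorphism.

(iii) Finally we prove uniqueness of $h$. Let $g\ge0$ be harmonic and vanish continuously on $\partial D$. It is bounded on each $D_m$ and so satisfies (3.8). Hence the functions $g_m=\varepsilon_0\cdots\varepsilon_m\,g/\psi$ on $\Lambda_m$ satisfy $g_m=Q_mg_{m+1}$.

By our choice of the $\eta_m$, the spatial marginal of $Q_{3n}Q_{3n+1}Q_{3n+2}(x;\cdot)$ lies between $\frac12$ and $2$ times $\sum_vw(v)\omega_v$, for every $x$. So $\sup g_{3n}\le4\inf g_{3n}$, and the same holds for $h_{3n}$. The values of $g/h$ in $D_{3n}$ are averages of its values on $\Lambda_{3n}$. Therefore
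$$\sup_Dg/h\le16\inf_Dg/h.$$
Applying this to $g-(\inf_Dg/h)h$ shows that $g$ is a multiple of $h$. ∎

*Proof of Theorems 1.4 (i) and 1.5 (ii).* Apply Proposition 3.1 to the network given by Lemma 2.4 or Lemma 2.3, respectively. Then use Lemma 2.1. ∎

*Proof of Theorem 1.4 (ii).* (i) We enlarge the domain $D$ just constructed. Extend $h$ by 0 to a continuous subharmonic function on $\mathbb R^d$. The measure $\sigma=\frac12\Delta h$ is locally finite and is carried by $\partial D$. It does not charge polar sets, since $h$ is locally bounded.

Apart from the $(d-2)$-dimensional edges of the boxes and rims of the holes, which are polar, $\partial D$ is a locally finite disjoint union of bounded relatively open pieces of hyperplanes. In the $k$-th piece, choose finitely many disjoint closed $(d-1)$-dimensional cubes of diameter at most 1, which carry all but $2^{-k}$ of its $\sigma$-measure. Call all these cubes $C_1,C_2,\dots$, and let $D'=\mathbb R^d\setminus\bigcup C_k$.

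Then $D'\supset D$ and $\sigma(D')<\infty$. So $v=G_{D'}\sigma$ is a potential, and $h'=h+v$ is harmonic in $D'$.

(ii) We claim that $h'$ is minimal and has the same parabolic flow as $h$. Let $\tau,\tau'$ be the exit times from $D,D'$. Since $\sigma$ is carried by regular points of $\partial D$, we have
$$E^x[h'(X_\tau);\tau<\tau']=E^x[v(X_\tau);\tau<\tau']=v(x),\qquad x\in D.$$
Thus an $h'$-path from $x$ stays in $D$ with probability $1-v(x)/h'(x)$. Conditioned on doing so, it is an $h$-path. Since $v$ is a potential, $v/h'\to0$ along $h'$-paths. Applying the strong Markov property at the exit times of an exhaustion of $D'$, we see that an $h'$-path eventually stays in $D$ and has infinite lifetime.

We can therefore define maps between $\mathcal B(D,h)$ and $\mathcal B(D',h')$ by
$$F'(x,t)=E^x_{h'}\lim_{s\to\infty}F(X_s,t-s),\qquad F(x,t)=E^x_h\lim_{s\to\infty}F'(X_s,t-s).$$
For either map, $|F-F'|\le Cv/h'$ in $D$. So $F$ and $F'$ have the same limits along paths, and the maps are inverse to each other. They are positive, unital and equivariant. In particular, the time-independent elements of $\mathcal B(D',h')$ are constant, so $h'$ is minimal. The claim follows.

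(iii) Attach to each $C_k$, at one point, a simple polygonal ray $R_k$ with finitely many edges. Let it run almost horizontally, passing around the other cubes, until it has left the cylinder, and then continue horizontally to infinity. Since $d\ge3$, we can make the sets $C_k\cup R_k$ disjoint. They form a locally finite family. The set $\bigcup R_k$ is closed and polar, so removing it from $D'$ changes neither the $h'$-paths nor $\mathcal B(D',h')$.

Choose disjoint, locally finite regular neighborhoods $N_k$ of the sets $C_k\cup R_k$ (Rourke and Sanderson (1972), Chapter 3). Each $C_k\cup R_k$ collapses to a straight half-line, so $N_k$ is homeomorphic to a closed half-space. The set $N_k\setminus(C_k\cup R_k)$ is a collar $\partial N_k\times[0,1)$. It is therefore homeomorphic to $N_k$ by a map fixing $\partial N_k$. Hence $D'\setminus\bigcup R_k$ is homeomorphic to $\mathbb R^d$. ∎

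*Proof of Theorem 1.6.* (i) Let $\mathcal N$ be the chain which has, at every stage, two edges of weight $1/2$ with delays 1 and 2. Take $s>1$ close to 1, with $s^2$ irrational. Obtain $\mathcal N'$ by multiplying the delays of the odd stages by $s^2$.

The binomial distribution with parameters $k$ and $1/2$ changes by $o(1)$ in total variation when shifted by 1, as $k\to\infty$. Iterating $f_n=Q_nf_{n+1}$, we see that for $f\in\mathcal L(\mathcal N)$ each $f_n$ has period 1, and hence $f_n=f_{n+1}$. So $\mathcal L(\mathcal N)=\operatorname{Lip}(\mathbb R/\mathbb Z)$. For $f\in\mathcal L(\mathcal N')$, each $f_n$ has both periods $1$ and $s^2$, and so $f$ is constant. The corresponding domains have the stated flows.

(ii) We build the two domains together. The boxes of $D'$ are those of $D$, except that $L_{3n+1}$ and both sides $b_e$ are multiplied by $s$ for odd $n$. This respects the relation $b_e=\gamma_1\ell(e)/L_{3n+1}$. Take $L_{3n+1}$ large enough for both constructions. We may also assume that $b_e\le\min(L_{3n},L_{3n+2})$, and that the two cubes with centers $c_e$ and sides $2b_e$ are disjoint subsets of $(0,1)^{d-1}$.

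By scaling, both numbers $N_{ee}$ in a changed layer are multiplied by $s^{-d}$. So (3.6) prescribes the same ratios of radii within each wall for the two domains. We use the same radii for both, small enough for both, and less than $b_e/4$ at the ends of the tubes.

Let $\varphi$ be a piecewise linear function supported in $[1/4,1]$, with $\varphi(1/2)=1$. Let $\chi_n$ be continuous, equal to 1 on $[a_{3n+1},a_{3n+2}]$, equal to 0 outside $[a_{3n},a_{3n+3}]$, and linear in between. Let $g$ be continuous with $g(0)=0$, with slope $s$ on $[a_{3n+1},a_{3n+2}]$ for odd $n$, and slope 1 elsewhere. Put
$$\Psi(x)=\Big(\tilde x+(s-1)\sum_{n\text{ odd}}\chi_n(x^d)\sum_{e\in E_n}\varphi\big(|\tilde x-c_e|_\infty/b_e\big)(\tilde x-c_e),\ g(x^d)\Big).$$
The map $\Psi-\mathrm{id}$ has Lipschitz constant at most $C(d)(s-1)$. So for $s$ close to 1, $\Psi$ is a homeomorphism with the required bounds. It takes each box and each hole of $D$ onto the corresponding one of $D'$. ∎

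## 4. Entropy in planar domains

It remains to prove Theorem 1.5 (i). Throughout this section $d=2$, and all $h$-paths start from $x_0$. We write $P=P^{x_0}_h$, and $|A|$ for Lebesgue measure. Fix relatively compact open sets $O_j\uparrow D$, with $x_0\in O_1$.

We first collect some standard facts. For $z\ne x_0$, let
$$q_z(t)=p_t(x_0,z)/G(x_0,z)\quad(t>0),\qquad q_z(t)=0\quad(t\le0).$$
This is the density of the lifetime of the $G(\cdot,x_0)$-transform started from $z$. The map $z\mapsto q_z\in L^1$ is continuous, and $q_z(t)\,dt\to\delta_0$ weakly as $z\to x_0$. We will use time reversal in the following form (Meyer, Smythe and Walsh (1972); Doob (1984)).

**(4.1)** *Let $L$ be the last exit time of an $h$-path from a compact subset of $D$. On $\{L>0\}$, conditionally on $(X_{L+t})_{t\ge0}$, the process $\hat X_u=X_{L-u}$, $0\le u<L$, is a $G(\cdot,x_0)$-transform started from $X_L$.*

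Let $\hat{\mathcal F}_u$ be the usual filtration generated by $(X_{L+t})_{t\ge0}$ and by $\hat X$ up to time $u$. If $\gamma$ is a stopping time of this filtration then, on $\{\gamma<L\}$, the remaining lifetime $L-\gamma$ has conditional density $q_{\hat X_\gamma}$.

Finally, the parabolic Harnack inequality near $x_0$ gives, for each $\eta>0$, a constant $c_\eta>0$ with
$$q_z(t+\rho)\ge2c_\eta\,q_z(t),\qquad z\notin O_1,\ \ t\in\mathbb R,\ \ \eta\le\rho\le2\eta.\tag{4.2}$$

Planarity enters only through the next lemma.

**(4.3) Lemma.** *For every $j$, the ranges of two independent $h$-paths meet outside $O_j$ with probability at least $1/6$.*

*Proof.* The cluster set of $X_t$ in the Riemann sphere, as $t\to\infty$, is a nonempty compact connected subset of the complement of $D$. It is shift-invariant, and hence a.s. equal to a fixed set. The component of its complement which contains $D$ is simply connected. Map that component homeomorphically onto $\mathbb R^2$, with $x_0$ going to 0. In these coordinates $|X_t|\to\infty$. Choose $r$ with $\overline O_j\subset B(0,r)$.

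For integers $R>r$, let $T_R$ be the hitting time of the circle of radius $R$, and let $B^R=X(T_R)$. Let $A^R$ be the last point of the circle of radius $r$ visited before $T_R$. For large $R$ this equals $A$, the last point of that circle ever visited. The $\sigma$-fields $\sigma(X_{T_R+t},t\ge0)$ decrease. Their intersection consists of shift-invariant events and so is trivial. By reverse martingale convergence,
$$E[f(A)\mid B^R]\to Ef(A)\quad\text{in }L^1$$
for every bounded measurable $f$.

Take three independent paths, and write $\mathbf A,\mathbf A^R,\mathbf B^R$ for the corresponding triples. The same convergence holds for functions of triples, first for products and then by approximation in $L^1$. Let $o\in\{-1,0,1\}$ be the cyclic orientation of a triple on a circle. By symmetry, $E\,o(\mathbf A)=0$. Hence $E[o(\mathbf A^R)o(\mathbf B^R)]\to0$.

If the three ranges are pairwise disjoint outside $O_j$, then the three crossings of the annulus from $A^R$ to $B^R$ are disjoint. They preserve cyclic order, so $o(\mathbf A^R)o(\mathbf B^R)=1$ for every $R$. This event therefore has probability at most $1/2$. There are three pairs of paths, and the lemma follows. ∎

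**(4.4) Lemma.** *Unless the parabolic flow is the translation of $\mathbb R$, we have $q_{X_s}(s)\to0$ a.s. as $s\to\infty$.*

*Proof.* By (1.2), for $t<0$ the function $\dot K((x_0,t),\cdot)$ is the density, with respect to $\mu$, of the image of $\mu$ under the time $t$ map of the flow. An ergodic flow other than the translation of $\mathbb R$ is conservative. By Hopf's criterion (see Aaronson (1997), Chapter 1), these densities then have infinite integral over $t<0$, $\mu$-a.e. Fatou's lemma gives
$$\liminf_{s\to\infty}\frac1{q_{X_s}(s)}\ge\liminf_{s\to\infty}\int_{-s}^0\frac{p_{s+t}(x_0,X_s)}{p_s(x_0,X_s)}\,dt\ge\int_{-\infty}^0\dot K((x_0,t),Z)\,dt=\infty.\qquad∎$$

Suppose from now on that the parabolic flow has a probability preserving factor $(Y,m,\Phi_t)$ of positive entropy. The probability preserving factors of the translation flow are periodic or trivial, so Lemma 4.4 applies.

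For some $c>0$, the map $\Phi_c$ is ergodic and has entropy at least $\log2$. By the factor theorem of Sinai (1964), there is a function $\phi:Y\to\{-1,1\}$ such that the $\phi\circ\Phi_{kc}$, $k\in\mathbb Z$, are independent symmetric signs. For $g\in L^1\cap L^2(\mathbb R)$, the inequalities of Minkowski, Khintchine and Cauchy–Schwarz give
$$\Big\|\int g(t)\,\phi\circ\Phi_t\,dt\Big\|_{L^4(m)}\le3^{1/4}\int_0^c\Big(\sum_kg(t+kc)^2\Big)^{1/2}dt\le C\|g\|_2.\tag{4.5}$$

Let $F\in\mathcal B(D,h)$ correspond to the lift of $\phi$ to the parabolic boundary, so that $|F|\le1$. Define the *signal* of the path $X$ by
$$a(t)=\limsup_{s\to\infty}F(X_s,t-s).$$
By (1.3), for each $t$ we have $a(t)=\phi(\Phi_ty)$ a.s., where $y$ is the image of $Z$ in $Y$. The law of $y$ is equivalent to $m$. Note also that, for any random time $L$, the function $v\mapsto a(L-v)$ is determined by $(X_{L+t})_{t\ge0}$.

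The plan is as follows. If a path passes through a distant point $z$, then $F(z,\cdot)$ predicts its signal over the likely travel times from $x_0$ to $z$. Two paths which meet must therefore have signals which, after a shift, agree on a large set. We will show that (4.5) makes this too unlikely.

**(4.6) Lemma.** *Let $\Delta_s=\int q_{X_s}(v)\big(1-F(X_s,-v)\,a(s-v)\big)\,dv$. Then $\Delta_s\to0$ a.s. as $s\to\infty$.*

*Proof.* Put
$$\xi_j=\sup\{1-F(X_s,-s)a(0):\ s>0,\ X_s\notin O_j\}.$$
Since $F(X_s,-s)\to a(0)=\pm1$, we have $E\xi_j\to0$.

Reverse the path from its last exit time $L$ from $\overline O_i$, where $i>j$. The process $\Delta_{L-u}$, $u<L$, is continuous and adapted to $\hat{\mathcal F}_u$. Let $\gamma$ be the first $u$ with $\hat X_u\notin O_j$ and $\Delta_{L-u}\ge\varepsilon$. On $\{\gamma<L\}$, (4.1) gives
$$\varepsilon\le\Delta_{L-\gamma}=E\big[1-F(X_{L-\gamma},-(L-\gamma))\,a(0)\mid\hat{\mathcal F}_\gamma\big]\le E[\xi_j\mid\hat{\mathcal F}_\gamma].$$
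So $P(\gamma<L)\le E\xi_j/\varepsilon$. Let $i\to\infty$, and recall that $X_s\notin O_j$ for all large $s$. We obtain $P(\limsup_s\Delta_s>\varepsilon)\le E\xi_j/\varepsilon$. Now let $j\to\infty$. ∎

For a probability density $q$ and $\delta>0$, put
$$\Gamma_\delta(q)=\int(q-\delta)^+=\sup_A\Big(\int_Aq-\delta|A|\Big),$$
where $A$ ranges over finite unions of rational intervals. Fix $\eta>0$. For measurable $\alpha:\mathbb R\to[-1,1]$, let $\mathcal R_\delta(X,\alpha)$ be the set of $r\in\mathbb R$ for which some $s>0$ satisfies
$$q_{X_s}(s-r)>c_\eta\delta,\qquad\Gamma_\delta(q_{X_s})<\frac12,\qquad\int q_{X_s}(s-t)\,a(t)\,\alpha(t-r)\,dt>\frac45.\tag{4.7}$$
All three expressions are continuous in $s$. So rational $s$ suffice, and the set is measurable.

**(4.8) Lemma.** *Let $y$ have law $m$ and be independent of $X$. Put $\alpha(t)=\phi(\Phi_ty)$. Then $E|\mathcal R_\delta(X,\alpha)|\le C\delta$, where $C$ does not depend on $\delta$.*

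*Proof.* (i) By monotone convergence, we may restrict $s$ to $(0,L)$, where $L$ is the last exit time from some $\overline O_i$. Reverse the path from $L$, and adjoin $y$ to the filtration $\hat{\mathcal F}_u$. We condition on $(X_{L+t})_{t\ge0}$, so that $\hat X_0$ and the function $b(v)=a(L-v)$ are fixed. For $u<L$, put
$$M_u(v)=q_{\hat X_u}(v-u),\qquad\Gamma_u=\Gamma_\delta(M_u).$$
Thus $M_u$ is the conditional density of $L$ given $\hat{\mathcal F}_u$. With $u=L-s$ and $w=L-r$, the conditions (4.7) become
$$M_u(w)>c_\eta\delta,\qquad\Gamma_u<\frac12,\qquad S_u:=\int M_u(v)\,b(v)\,\alpha(w-v)\,dv>\frac45.\tag{4.9}$$
Fix $w$. We will show that (4.9) holds for some $u<L$ with probability at most $C\delta M_0(w)$. Since $\int M_0(w)\,dw=1$, this proves the lemma.

(ii) The process $M_u(w)$, $u<L$, is a non-negative continuous local martingale, because $p_t(x_0,z)$, extended by 0 to $t\le0$, is parabolic for $z\ne x_0$. Let $\tau_0$ be the first $u<L$ with $M_u(w)\ge c_\eta\delta$. Then
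$$P(\tau_0<\infty)\le M_0(w)/(c_\eta\delta).$$

As $u\uparrow L$ we have $\hat X_u\to x_0$, and hence $\Gamma_u\to1$. Put $\Gamma_u=1$ for $u\ge L$. Then
$$\Gamma_u=\sup_A\big(P(L\in A\mid\hat{\mathcal F}_u)-\delta|A|\big)$$
is a continuous submartingale with values in $[0,1]$. For $k\ge1$, let
$$\sigma_k=\inf\{u\ge\tau_{k-1}:\Gamma_u\le1/2\},\qquad\tau_k=\inf\{u\ge\sigma_k:\Gamma_u\ge3/5\}.$$
These times do not depend on $y$. If $\sigma_k<\infty$, then $\tau_k<L$ and $\Gamma_{\tau_k}=3/5$. The non-negative supermartingale $1-\Gamma_u$ climbs from $2/5$ to $1/2$ with probability at most $4/5$. Therefore
$$\sum_{k\ge1}P(\sigma_k<\infty)\le5M_0(w)/(c_\eta\delta).\tag{4.10}$$
Any $u$ satisfying (4.9) belongs to one of the intervals $[\sigma_k,\tau_k]$.

(iii) On $\{\sigma_k<\infty\}$, split $M_{\tau_k}$ at height $\delta$. This gives $S_{\tau_k}\le3/5+|W_k|$, where
$$W_k=\int\min(M_{\tau_k}(v),\delta)\,b(v)\,\alpha(w-v)\,dv.$$
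We have $\int\min(M_{\tau_k},\delta)^2\le\delta$. Applying (4.5) conditionally on $X$, we get
$$E[W_k^4;\ \sigma_k<\infty]\le C\delta^2P(\sigma_k<\infty).$$

On the other hand, $S_u=E[b(L)\alpha(w-L)\mid\hat{\mathcal F}_u]$ is a bounded martingale. Let $\gamma_k$ be the first $u\in[\sigma_k,\tau_k]$ with $S_u\ge4/5$, and let $\gamma_k=\infty$ if there is none. By optional stopping,
$$E\big[\,|W_k|\;\big|\;\hat{\mathcal F}_{\gamma_k}\big]\ge1/5\quad\text{on }\{\gamma_k<\infty\}.$$
Jensen's inequality now gives $P(\gamma_k<\infty)\le5^4C\delta^2P(\sigma_k<\infty)$. Summing over $k$ and using (4.10), we obtain the bound announced in (i). ∎

*Proof of Theorem 1.5 (i).* (i) Let $X,X'$ be independent $h$-paths, with signals $a,a'$. Let $\rho$ be uniform on $[\eta,2\eta]$ and independent of both. By weak\* continuity of the flow, we can fix $\eta$ so small that
$$E[1-a'(0)a'(\rho)]\le10^{-3}.$$
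For $\delta_0>0$, let $\mathcal R$ be the union of the sets $\mathcal R_\delta(X,a')$ over those $\delta\le2\delta_0$ which are integer powers of 2.

By Lemma 4.8, $\sum_{k\ge0}|\mathcal R_{2^{-k}}(X,\alpha)|<\infty$ a.s. The law of $a'$, as an element of $L^\infty(\mathbb R)$, is absolutely continuous with respect to that of $\alpha$. Hence $|\mathcal R|\to0$ a.s. as $\delta_0\to0$. Fix $\delta_0$ so small that
$$E\min(1,|\mathcal R|/\eta)<1/20.\tag{4.11}$$

(ii) For each $j$, Lemma 4.3 provides an $n$ such that, with probability at least $1/7$, the path $X'$ hits the compact set $X[0,n]\setminus O_j$. Call this event $H_j$. On $H_j$, let $L'$ be the last exit time of $X'$ from that set, let $z=X'_{L'}$, and let $s$ be the first time at which $X_s=z$. Both $s$ and $L'$ are at least the exit times of the respective paths from $O_j$, and these tend to infinity with $j$.

Define $\delta(z)$ by $\Gamma_{\delta(z)}(q_z)=1/2$. The set $\{q_z>\delta(z)\}$ then carries at least half the mass of $q_z$. Conditionally on $X$, we can apply (4.1) to $X'$. It shows that $L'$ has conditional density $q_z$, so
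$$P\big(H_j,\ q_z(L')>\delta(z)\big)\ge1/14.$$
Put
$$\Delta'=\int q_z(v)\big(1-F(z,-v)\,a'(L'+\rho-v)\big)\,dv.$$
By (4.1) again,
$$E[\Delta';H_j]=E[1-F(z,-L')a'(\rho);H_j]\le10^{-3}+o(1)$$
as $j\to\infty$. So $P(H_j,\Delta'\ge1/10)\le1/100+o(1)$. Together with Lemma 4.4 for $X'$ and Lemma 4.6 for $X$, this shows the following for large $j$. With probability at least $1/20$, the event $H_j$ occurs and
$$\delta(z)<q_z(L')\le\delta_0,\qquad\Delta_s<1/10,\qquad\Delta'<1/10.\tag{4.12}$$

(iii) Suppose that (4.12) holds. Let $\delta$ be the power of 2 with $\delta/2\le\delta(z)<\delta$, so that $\delta\le2\delta_0$. We check that $r=s-L'-\rho$ satisfies (4.7) with $\alpha=a'$.

By (4.2), $q_z(s-r)=q_z(L'+\rho)>c_\eta\delta$. Since $\delta>\delta(z)$, we have $\Gamma_\delta(q_z)<1/2$. Finally, any numbers $f,u,u'\in[-1,1]$ satisfy
$$1-uu'\le(1-fu)+(1-fu'),$$
because $|u+u'|\le1+uu'$. Therefore
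$$\int q_z(s-t)\,a(t)\,a'(t-r)\,dt=\int q_z(v)\,a(s-v)\,a'(L'+\rho-v)\,dv\ge1-\Delta_s-\Delta'>\frac45.$$

So with probability at least $1/20$, the event $H_j$ occurs and $s-L'-\rho\in\mathcal R$. But $H_j$, $s$, $L'$ and $\mathcal R$ are determined by $(X,X')$, while $\rho$ is independent of them and has density at most $1/\eta$. This probability is therefore at most $E\min(1,|\mathcal R|/\eta)$, which contradicts (4.11). ∎
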